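\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\hg}{\hat\gamma}
\newcommand{\hF}{\hat F}
\newcommand{\cN}{\mathcal N}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\operatorname{Pf}}

\title{Giant Gravitons As Absolute Minima\\ On Deformed Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed classical D--brane probe in the non--supersymmetric three--parameter deformation of $AdS_5\times S^5$ obeys the BPS bounds of the undeformed background, in particular $RE\geq|J_1|+|J_2|+|J_3|$. Shape, topology, velocity and abelian gauge field are arbitrary. The spherical giant and dual giant gravitons, so far known to be linearly stable, are therefore absolute minima of the energy, and we show that they are the only D3--branes with $RE=J_1$. We also classify the real--analytic D3--branes without worldvolume flux that saturate a bound. They are the holomorphic giants of $AdS_5\times S^5$ invariant under a rotation orthogonal to $(\gamma_1,\gamma_2,\gamma_3)$, and they include toroidal giants for all values of the parameters.
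\end{abstract}

\section{Introduction}

Much of our control over the $AdS/CFT$ correspondence \cite{Mal} comes from BPS bounds. A state that saturates one has the least energy allowed by its charges, so no perturbation, however large, can lower its energy. These bounds normally follow from the supersymmetry algebra, and one would like to know what is left of them when supersymmetry is broken.

Marginal deformations of $\mathcal N=4$ SYM \cite{LS} are a good place to ask. Lunin and Maldacena obtained the dual of the $\mathcal N=1$ $\beta$--deformation by a TsT transformation of $AdS_5\times S^5$ \cite{LM}. Frolov extended it to a family $AdS_5\times\tilde S^5$ with three real parameters $\gamma=(\gamma_1,\gamma_2,\gamma_3)$, whose generic member has no supersymmetry \cite{F,FRT}.

In the undeformed background the basic BPS branes are the giant graviton \cite{MST} and the dual giant graviton \cite{GMT,HHI}, spherical D3--branes expanded in $S^5$ and in $AdS_5$. They belong to a much larger family described by holomorphic surfaces, found by Mikhailov \cite{Mik} and extended by Kim and Lee \cite{KL16}. Such branes can also carry electromagnetic waves \cite{KL8,AS}.

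Giants in the deformed geometry were first studied in \cite{KISS}, and in its Penrose limits in \cite{HM,ASZ}. Pirrone \cite{P1} showed that both spherical branes are solutions with $RE=J_1$ for every $\gamma$, and that their scalar fluctuations have real frequencies. These solutions were also found by Imeroni and Naqvi \cite{IN}, together with D5--brane dual giants at rational deformation. The linear analysis was completed in \cite{P2}, where the gauge field, which mixes with the scalars, was included. For the supersymmetric deformation, the authors of \cite{BFMMPZ} determined the moduli spaces of dual giants. They also noted that the generalized complex condition on a giant without flux reduces to holomorphy in the undeformed coordinates, and left the full analysis of such giants open. To our knowledge two questions have remained unanswered. Without supersymmetry, can a brane far from the spherical ones have lower energy? And which holomorphic giants survive the deformation?

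Here we answer the first question in the negative, for all closed abelian D--brane probes, and we settle the second for D3--branes without worldvolume flux. Our method is a generalized calibration \cite{GPT,Koe,MS}. Calibration bounds in supersymmetric backgrounds are known for giant gravitons \cite{HS} and for general moving branes with flux \cite{Mar}. The action of TsT on calibration forms by contraction with a bivector is used in \cite{BFMMPZ}. The idea that a calibration may outlive supersymmetry appears in \cite{LMMT,Mar}, and was applied to bubbles and space--filling branes in other vacua in \cite{MT}. What we add is that the calibrations of all sixteen BPS bounds survive in the Frolov background, and the analysis of their equality cases. We derive the inequalities we need directly, without spinors.

The paper is organized as follows. Section 2 describes the background, the probes and their charges. In Section 3 we treat a point particle and introduce the forms used later. In Section 4 we prove the energy bound (\ref{bound}). In Section 5 we study the D3--branes that saturate it, first with one angular momentum and arbitrary flux, then with arbitrary charges and no flux. Section 6 deals with rational deformations and with the dual gauge theory, and Section 7 contains our conclusions.

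\section{Generalities on the background and its probes}

We set $\alpha'=1$ and measure lengths and times in units of the radius $R$, so that from now on $E$ stands for $RE$. The undeformed metric $g_0$ is induced from $-|dw_0|^2+|dw_1|^2+|dw_2|^2+\sum_i|dz_i|^2$ by
\begin{gather}
w_0=\sqrt{1+l^2}\,e^{it},\qquad w_1=l\cos\vartheta\,e^{i\chi_1},\qquad w_2=l\sin\vartheta\,e^{i\chi_2},\nonumber\\
z_i=\rho_ie^{i\varphi_i},\qquad(\rho_1,\rho_2,\rho_3)=(\sqrt{1-r^2},\,r\cos\theta,\,r\sin\theta).
\end{gather}
We absorb the constant $e^{-\phi_0}$ of the R--R fields into the brane tension. The undeformed five--form is then $f_5=dc_4$, with
\begin{equation}
c_4=l^4\sin\vartheta\cos\vartheta\,dt\wedge d\vartheta\wedge d\chi_1\wedge d\chi_2+r^4\sin\theta\cos\theta\,d\theta\wedge d\varphi_1\wedge d\varphi_2\wedge d\varphi_3 .
\end{equation}
With $\hg_i=R^2\gamma_i$, the deformed solution \cite{F} reads, in the conventions of \cite{P1},
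\begin{align}
g&=ds^2_{AdS_5}+\sum_i(d\rho_i^2+G\rho_i^2d\varphi_i^2)+G\rho_1^2\rho_2^2\rho_3^2\Big(\sum_i\hg_id\varphi_i\Big)^2,\nonumber\\
G^{-1}&=1+\hg_1^2\rho_2^2\rho_3^2+\hg_2^2\rho_3^2\rho_1^2+\hg_3^2\rho_1^2\rho_2^2,\qquad e^{2\phi}=e^{2\phi_0}G,\nonumber\\
B&=G\,(\hg_3\rho_1^2\rho_2^2\,d\varphi_1\wedge d\varphi_2+\text{cyclic}),\label{bg}\\
C_2&=-r^4\sin\theta\cos\theta\,d\theta\wedge\sum_i\hg_id\varphi_i,\qquad C_4-C_2\wedge B=c_4 .\nonumber
\end{align}

A more compact form will be useful. We identify $v\in\mathbb R^3$ with the Killing vector $\sum_iv_i\partial_{\varphi_i}$, and choose constant vectors $u_1,u_2$ with
\begin{equation}
u_1\times u_2=-\hg .
\end{equation}
For $\gamma\neq0$ they span the plane $v\cdot\gamma=0$. Let $h_{mn}=g_0(u_m,u_n)$, $u_m^\flat=g_0(u_m,\cdot)$ and $\iota_\beta=\iota_{u_2}\iota_{u_1}$. Then (\ref{bg}) becomes
\begin{gather}
G^{-1}=1+\det h,\qquad g=g_0-G\,(\operatorname{adj}h)^{mn}u_m^\flat u_n^\flat,\qquad B=-G\,u_1^\flat\wedge u_2^\flat,\label{NS}\\
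\sum_qC_q\wedge e^{-B}=(1+\iota_\beta)\,c_4 .\label{RR}
\end{gather}
Both expressions for $g$ say that $g_0$ is multiplied by $G$ on the plane of $u_1,u_2$ and is unchanged on its orthogonal complement. The two-- and four--form parts of (\ref{RR}) can be read from (\ref{bg}). The vanishing of the higher parts is the standard TsT rule for R--R potentials \cite{LM,Im}, and is needed only for D5-- and D7--branes.

By a \emph{probe} we mean a smooth map $X$ from $W=(\text{time interval})\times\Sigma$ to space--time, together with a closed two--form $F$ on $W$. Here $\Sigma$ is a compact oriented manifold without boundary, of dimension $p=1,3,5$ or $7$. The coordinates on $W$ are $\xi^\alpha$, with $\xi^0=t$, and $F$ is $2\pi/R^2$ times the usual field strength. The action is
\begin{equation}\label{action}
S=-\tau_p\int_Wd^{p+1}\xi\,\sqrt{-G^{-1}\det(g-B+F)}+\tau_p\int_W(1+\iota_\beta)c_4\wedge e^F ,
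\end{equation}
where pull--backs are understood and $\tau_p=e^{-\phi_0}R^{p+1}/(2\pi)^p$, so that $\tau_3=N/2\pi^2$. We require only that $\det(g-B+F)$ be negative on $W$ and positive on the slices of constant $t$. The second condition is automatic if $\Sigma$ is immersed.

Since $c_4$ is not globally defined, the charges need some care. Let $k$ be a combination of $\partial_t$, the $\partial_{\varphi_i}$ and the generators of the $SO(4)$ rotations of $AdS_5$. The form $\iota_kf_5$ is closed and invariant under the torus $T^3$ of the $\varphi_i$. The third and fourth cohomology groups of $AdS_5\times S^5$ vanish. Averaging over $T^3$, we obtain a smooth invariant three--form $\lambda_k$ with
\begin{equation}
d\lambda_k=\iota_kf_5 ,
\end{equation}
unique up to $d$ of an invariant two--form. On invariant forms $\iota_\beta$ commutes with $d$. The variation $\delta X=\epsilon(\xi)k$ at fixed $F$ therefore gives the Noether charge
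\begin{equation}\label{Q}
Q_k=\int_\Sigma d^p\xi\;k^MP_M-\tau_p\int_\Sigma(1+\iota_\beta)\lambda_k\wedge e^F,\qquad P_M=\frac{\partial\mathcal L_{DBI}}{\partial\dot X^M}.
\end{equation}
It is conserved on solutions, linear in $k$ and independent of the choice of $\lambda_k$. We define
\begin{equation}
E=-Q_{\partial_t},\qquad J_i=Q_{\partial_{\varphi_i}},\qquad S_{1,2}=Q_{\partial_{\chi_{1,2}}} .
\end{equation}
For $k=\partial_t$ and $k=\partial_{\varphi_1}$ the form $-\iota_kc_4$ is smooth and can serve as $\lambda_k$. Hence $E$ and $J_1$ are the energy and angular momentum used in \cite{P1}.

\section{A point particle probe}

We begin with a case where the bound is immediate. The vector
\begin{equation}
K=\partial_t+\partial_{\chi_1}+\partial_{\chi_2}+\partial_{\varphi_1}+\partial_{\varphi_2}+\partial_{\varphi_3}
\end{equation}
is null for $g_0$. Since $G\leq1$, the deformation can only decrease its norm, so $K$ is causal for $g$. The momentum of a particle is future causal, and thus
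\begin{equation}
\Delta\equiv-Q_K=E-J_1-J_2-J_3-S_1-S_2\geq0 .
\end{equation}
Equality requires $g(K,K)=0$, that is $G=1$ or $(\rho_1^2,\rho_2^2,\rho_3^2)\propto\gamma$, in agreement with the geodesics found in \cite{FRT}.

For a brane the second term of (\ref{Q}) can have either sign, and we need more structure. Define
\begin{gather}
\eta_A=|w_0|^2dt-|w_1|^2d\chi_1-|w_2|^2d\chi_2,\qquad\eta_S=\sum_i\rho_i^2d\varphi_i,\qquad\omega_{A,S}=\tfrac12d\eta_{A,S},\nonumber\\
\eta=\eta_S-\eta_A=g_0(K,\cdot),\qquad\omega=\omega_S+\omega_A .
\end{gather}
These forms are smooth and $T^3$--invariant. They obey $\eta_A(K)=\eta_S(K)=1$, $\iota_K\omega_{A,S}=0$ and $\omega_{A,S}^3=0$. The eight--dimensional space $\ker\eta/K\cong\ker\eta_A\cap\ker\eta_S$ is a complex subspace in the coordinates $(\bar w,z)$. On it $g_0$ is a positive Hermitian metric with K\"ahler form $\omega$.

In coordinates one finds
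\begin{align}
\eta_A\wedge\omega_A^2&=2l^3\sin\vartheta\cos\vartheta\,dl\wedge dt\wedge d\vartheta\wedge d\chi_1\wedge d\chi_2,\nonumber\\
\eta_S\wedge\omega_S^2&=-2r^3\sin\theta\cos\theta\,dr\wedge d\theta\wedge d\varphi_1\wedge d\varphi_2\wedge d\varphi_3 ,
\end{align}
so that $f_5=2(\eta_A\wedge\omega_A^2-\eta_S\wedge\omega_S^2)$. Using $d\eta=2(\omega_S-\omega_A)$ we obtain
\begin{gather}
\iota_Kf_5=2(\omega_A^2-\omega_S^2)=-d(\eta\wedge\omega),\label{id1}\\
\eta\wedge\omega^3=\tfrac32\,d\big[\eta_A\wedge\eta_S\wedge(\omega_A^2+\omega_A\wedge\omega_S+\omega_S^2)\big].\label{id2}
\end{gather}
By (\ref{id1}) we can take $\lambda_K=-\eta\wedge\omega$. By (\ref{id2}) the integral of $(1+\iota_\beta)(\eta\wedge\omega^3)\wedge e^F$ over $\Sigma$ vanishes. Since $\im e^{i\omega}=\omega-\omega^3/6$, every probe has
\begin{equation}\label{Delta0}
\Delta=-\int_\Sigma d^p\xi\;K^MP_M-\tau_p\,\im\int_\Sigma(1+\iota_\beta)(\eta\wedge e^{i\omega})\wedge e^F .
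\end{equation}

\section{Stability analysis at the nonlinear level}

We now show that the integrand of (\ref{Delta0}) is non--negative at each point. The equations of motion are not used in this section.

\subsection{Removing the deformation: Two auxiliary directions}

At a point of $W$ consider $V=TW\oplus\mathbb R^2$, with coordinates $s_1,s_2$ on the second factor, and its spatial part $V_s=T\Sigma\oplus\mathbb R^2$. We define a linear map $x$ from $V$ to the tangent space of space--time, a two--form $\hF$ and a bilinear form $M$ by
\begin{equation}
x(\partial_\alpha)=\partial_\alpha X,\qquad x(\partial_{s_m})=u_m,\qquad\hF=F+ds_1\wedge ds_2,\qquad M=x^Tg_0\,x+\hF .
\end{equation}
The map $x$ need not be injective. Space--time forms will be pulled back by $x$ without change of notation.

The $2\times2$ block of $M$ along the $s_m$ is $h+\epsilon$, with $\epsilon_{12}=-\epsilon_{21}=1$. Its determinant is $G^{-1}$ and its inverse is $G(\operatorname{adj}h-\epsilon)$. By (\ref{NS}), its Schur complement in $M$ is
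\begin{equation}
g_0+F-G\,(\operatorname{adj}h)^{mn}u_m^\flat u_n^\flat+G\,u_1^\flat\wedge u_2^\flat=g-B+F .
\end{equation}
Hence $\det M=G^{-1}\det(g-B+F)$, and the same holds on the slices. This gives
\begin{equation}\label{lift}
\mathcal L_{DBI}=-\tau_p\sqrt{-\det M},\qquad\det M<0,\qquad\det M|_{V_s}>0 .
\end{equation}
The $ds_1\wedge ds_2$ component of the pull--back of a form $\alpha$ is $\iota_\beta\alpha$. Denoting top components by brackets, we therefore have
\begin{equation}
\big[(1+\iota_\beta)\alpha\wedge e^F\big]_\Sigma=\big[\alpha\wedge e^{\hF}\big]_{V_s}.
\end{equation}
So a D$p$--brane in the deformed background behaves at each point like a D$(p+2)$--brane in the undeformed one, with unit flux on the two extra directions. This is a pointwise version of the familiar action of TsT on D--branes \cite{LM,IN,Im}. It does not require the brane to have any symmetry.

Let $\cN=xM^{-1}x^T$, a bilinear form on space--time covectors, and set
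\begin{equation}
\cN(dt,\eta)=a+b,\qquad\cN(\eta,dt)=a-b,\qquad Z=\big[\eta\wedge e^{\hF+i\omega}\big]_{V_s}.
\end{equation}
Differentiating (\ref{lift}) with respect to $\dot X$ gives $-K^MP_M=\tau_p\,a\sqrt{-\det M}$. Thus (\ref{Delta0}) becomes
\begin{equation}\label{Delta}
\Delta=\tau_p\int_\Sigma d^p\xi\;\mathcal D,\qquad\mathcal D=a\sqrt{-\det M}-\im Z .
\end{equation}

\subsection{The pointwise inequality}

We first fix some signs. From $M+M^T=2x^Tg_0x$ we get $2\cN^Tg_0\,\cN=\cN+\cN^T$. This says that
\begin{equation}
O=2\cN g_0-1
\end{equation}
is a Lorentz transformation of $g_0$. Let $\nu$ be the future timelike vector with $g_0(\nu,\cdot)=-dt$. By Cramer's rule and (\ref{lift}),
\begin{equation}
\tfrac12\,g_0(\nu,\nu+O\nu)=\cN(dt,dt)=\frac{\det M|_{V_s}}{\det M}<0 .
\end{equation}
If $O\nu$ were past directed, the reversed Cauchy--Schwarz inequality would give $g_0(\nu,O\nu)\geq-g_0(\nu,\nu)$, a contradiction. So $O$ preserves the future cone, and
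\begin{gather}
a+b=-\tfrac12\,g_0(\nu,K+OK)>0,\qquad a-b=-\tfrac12\,g_0(K,\nu+O\nu)>0,\nonumber\\
\cN(\eta,\eta)=\tfrac12\,g_0(K,OK)\leq0 .\label{signs}
\end{gather}
In particular $a>0$. If $\eta$ vanishes on $V_s$, then $Z=0$ and $\mathcal D>0$.

Otherwise we can pass, by a change of basis of unit determinant in $V$ and in $V_s$, to a basis $e_0,\dots,e_{p+2}$ whose first two dual vectors are $dt$ and $\eta$. The vectors $e_2,\dots,e_{p+2}$ span the even--dimensional space $U=V_s\cap\ker\eta$, and
\begin{equation}
Z=\Pf(\hF+i\omega)|_U .
\end{equation}
Let $M_U=M|_U$. By Jacobi's identity for complementary minors, the first $2\times2$ minor of $M^{-1}$ equals $\det M_U/\det M$. Written out, this is
\begin{equation}\label{jacobi}
a^2=b^2+\cN(dt,dt)\,\cN(\eta,\eta)+\frac{\det M_U}{-\det M}.
\end{equation}
The first two terms on the right are non--negative.

It remains to compare $\det M_U$ with $|Z|^2$. This is the Wirtinger inequality with flux \cite{MMMS,Koe}, which we prove in a way that allows a non--injective $x$. The map $x$ sends $U$ into $\ker\eta$. Let $Y$ be the matrix of the induced map $U\to\ker\eta/K\cong\mathbb C^4$ in a unitary frame. On $U$ we have
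\begin{equation}
Y^\dagger Y=g_0+i\omega,\qquad M_U-Y^\dagger Y=\hF-i\omega,\qquad M_U+M_U^T-Y^\dagger Y=\overline{Y^\dagger Y}\geq0 .
\end{equation}
Suppose $M_U$ is invertible and put $L=1-YM_U^{-1}Y^\dagger$. Then $\det(\hF-i\omega)|_U=\det M_U\det L$, while
\begin{equation}
L^\dagger L=1-YM_U^{-T}\big(M_U+M_U^T-Y^\dagger Y\big)M_U^{-1}Y^\dagger\leq1 .
\end{equation}
Hence $|\det L|\leq1$. Moreover $\det M_U\geq0$, because the symmetric part of $M_U$ is non--negative. We conclude that
\begin{equation}\label{wirt}
|Z|^2\leq\det M_U .
\end{equation}
If $M_U$ is singular, (\ref{wirt}) follows by continuity after adding to $\hF|_U$ a small multiple of a non--degenerate two--form. Together, (\ref{jacobi}) and (\ref{wirt}) give
\begin{equation}\label{local}
a\sqrt{-\det M}\geq|Z|,\qquad\text{and so}\qquad\mathcal D\geq0 .
\end{equation}

We will need the equality case. By (\ref{signs}), $\cN(\eta,\eta)=0$ means $OK=cK$ with $c>0$. Then $a+b=(1+c)/2$ and $a-b=(1+1/c)/2$, so $b=0$ forces $c=1$. The first two terms of (\ref{jacobi}) thus vanish exactly when $OK=K$. In that case $y=M^{-1}x^T\eta$ obeys $xy=K$ and $My=x^Tg_0xy$, so $\iota_y\hF=0$. Conversely, any $y$ with $xy=K$ and $\iota_y\hF=0$ gives $OK=K$. Such a $y$ has no components along the $s_m$. Therefore $\mathcal D=0$ at a point if and only if
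\begin{align}
&K\text{ is tangent to }W\text{ and }\iota_KF=0,\label{eq1}\\
&\eta|_{V_s}\neq0\text{ and }\im Z=\sqrt{\det M_U}.\label{eq2}
\end{align}

\subsection{The energy bound}

Let us reflect the angles $(\varphi_1,\varphi_2,\varphi_3,\chi_1,\chi_2)$ by signs $(\varepsilon_1,\dots,\varepsilon_5)$. This preserves $g_0$ and multiplies the sphere and $AdS$ parts of $f_5$ by $\varepsilon_1\varepsilon_2\varepsilon_3$ and $\varepsilon_4\varepsilon_5$. Suppose that both products equal $\kappa$. We can then repeat the argument with the reflected $K,\eta,\omega$, the only change being that $\im Z$ is multiplied by $\kappa$ in (\ref{Delta}). As (\ref{local}) bounds $|Z|$, we arrive at our main result.

\medskip\noindent
\emph{For all real $\gamma_1,\gamma_2,\gamma_3$, every probe obeys the sixteen inequalities}
\begin{equation}\label{sixteen}
E\geq\varepsilon_1J_1+\varepsilon_2J_2+\varepsilon_3J_3+\varepsilon_4S_1+\varepsilon_5S_2,\qquad\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4\varepsilon_5=1 .
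\end{equation}
\emph{In particular}
\begin{equation}\label{bound}
E\geq|J_1|+|J_2|+|J_3|+|S_1+\kappa S_2| ,
\end{equation}
\emph{where $\kappa$ is the sign of $J_1J_2J_3$, and either sign is allowed if this product vanishes.}
\medskip

The giant and the dual giant of \cite{P1} have $E=J_1$. They are therefore absolute minima of the energy at fixed $J_1$. Since (\ref{sixteen}) is linear in the charges, it also holds for any collection of probes and particles. No energy can be gained by a large deformation, by exciting the gauge field, by splitting, or by turning into D--branes of other dimensions.

\section{The minimal energy configurations}

In this section we take $p=3$ and $\Sigma$ connected and embedded. We consider the bound with all $\varepsilon$'s positive, the others being obtained by reflection.

\subsection{Saturation without flux}\label{noflux}

Consider a point where $F=0$. There $\im Z=[\eta\wedge\omega]_\Sigma$, so $\mathcal D=0$ requires $\eta|_{T\Sigma}\neq0$. We may then take $e_1,e_2,e_3$ in $T\Sigma$ and $e_{3+m}=\partial_{s_m}-\eta(u_m)e_1$. The only component of $\hF$ on $U$ is $\hF_{45}=1$, so
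\begin{equation}
\im Z=\omega(e_2,e_3),\qquad\det M_U=\operatorname{Gram}(e_2,e_3)+\operatorname{Gram}(e_2,e_3,e_4,e_5).
\end{equation}
The Gram determinants are those of the images under $x$, which lie in a slice of constant $t$ where $g_0$ is positive. The ordinary Wirtinger inequality says that $\omega(e_2,e_3)^2\leq\operatorname{Gram}(e_2,e_3)$, with equality exactly for a complex line. The second Gram determinant vanishes exactly when $x$ has a kernel in $U$, or equivalently in $V_s$. Conditions (\ref{eq1}) and (\ref{eq2}) thus become:
\begin{itemize}
\item[(a)] $K$ is tangent to $W$;
\item[(b)] $\eta|_{T\Sigma}\neq0$, the plane $T\Sigma\cap\ker\eta$ is a complex line in $\ker\eta/K$, and $\eta\wedge\omega>0$ on $\Sigma$;
\item[(c)] $u_1$ and $u_2$ are linearly dependent modulo $T\Sigma$.
\end{itemize}
Conditions (a) and (b) do not involve $\gamma$. We call a brane with $F=0$ that obeys them everywhere a \emph{holomorphic giant}. These are the supersymmetric branes of \cite{Mik,KL16}, with singular or lightlike points excluded. For instance, $\Sigma$ can be a transverse intersection of $S^5$ with a smooth complex surface in $\mathbb C^3$, placed at $l=0$. Condition (c) is the whole effect of the deformation. It says that $\Sigma$ is coisotropic for the Poisson bivector $u_1\wedge u_2$.

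\subsection{One angular momentum: Giants and dual giants}

Let a D3--brane with arbitrary $F$ have $E=J_1$. Consider the eight inequalities (\ref{sixteen}) with $\varepsilon_1=1$. Their average is $E\geq J_1$, so all eight are saturated and their densities vanish everywhere. By (\ref{eq1}) the eight reflected vectors $K$ are tangent to $W$ and lie in the kernel of $F$. The same holds for their linear combinations
\begin{equation}
\partial_t+\partial_{\varphi_1},\qquad\partial_{\varphi_2},\qquad\partial_{\varphi_3},\qquad\partial_{\chi_1},\qquad\partial_{\chi_2}.
\end{equation}
An $SO(4)$ rotation of the brane does not change $E$ or $J_1$, so it also holds for every generator of $SO(4)$.

Suppose first that $l>0$ somewhere on $\Sigma$. Then $\Sigma$ contains a three--dimensional orbit of $SO(4)$ and, being connected, coincides with it. The vectors $\partial_{\varphi_2}$ and $\partial_{\varphi_3}$ can be tangent to this sphere only by vanishing, so $z_2=z_3=0$. The kernel of $F$ is all of $TW$. This is the dual giant.

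Suppose now that $l=0$ on $\Sigma$. No open part of $\Sigma$ can lie in $z_3=0$. Indeed, on such a part the reflection of $\varphi_3$ and $\chi_1$ leaves $a$ and $Z$ unchanged and reverses $\kappa$, and since $a>0$ the two densities cannot both vanish. The same applies to $z_2=0$, so $z_2z_3\neq0$ on a dense open set. There $F$ has a three--dimensional kernel in four dimensions, and hence $F=0$. By (b), $T\Sigma+iT\Sigma$ is a complex two--plane in $\mathbb C^3$. It contains $(0,iz_2,0)$ and $(0,0,iz_3)$, so $dz_1=0$ on $\Sigma$. By continuity, $F=0$ and $z_1$ is constant on all of $\Sigma$. This is the giant. We have shown the following.

\medskip\noindent
\emph{For every $\gamma$, the only connected embedded D3--branes with $E=J_1$ are the giant $\{l=0,\ z_1=ce^{it}\}$ and the dual giant $\{l=l_0,\ z_1=e^{i(t-t_0)}\}$, both with $F=0$.}
\medskip

Their angular momenta are $N(1-|c|^2)$ and $Nl_0^2$ respectively \cite{P1}.

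\subsection{Several angular momenta: A necessary symmetry}\label{rigid}

Let $\gamma\neq0$. Condition (c) provides at each point of $\Sigma$ a non--zero $v\in\mathbb R^3$, orthogonal to $\gamma$, whose Killing vector is tangent to $\Sigma$ there. We now show that for a real--analytic holomorphic giant one and the same $v$ works at all points.

The functions
\begin{equation}
\zeta=(\bar w_0z_1,\ \bar w_0z_2,\ \bar w_0z_3,\ \bar w_1/\bar w_0,\ \bar w_2/\bar w_0)
\end{equation}
are $K$--invariant and holomorphic in $(\bar w,z)$. They embed a slice of constant $t$ as a real hypersurface of $\mathbb C^5$, whose maximal complex tangent space is the kernel of $\eta$. The $u_m$ become linear holomorphic vector fields.

By (b), each tangent space of $\Sigma$ contains a complex line. A suitable linear projection maps $\Sigma$ locally onto a real--analytic hypersurface of $\mathbb C^2$. The remaining coordinates are real--analytic CR functions on it, and such functions extend holomorphically to a neighborhood \cite{BER}. So $\Sigma$ is locally a real hypersurface in a complex surface $\mathcal S$. As $\eta|_{T\Sigma}\neq0$, the surface $\mathcal S$ is transverse to the slice. A vector tangent to the slice is therefore tangent to $\Sigma$ exactly when it is tangent to $\mathcal S$. Let $[u_1],[u_2]$ be the holomorphic sections of the normal bundle of $\mathcal S$ defined by $u_1,u_2$. Condition (c) says that along $\Sigma$ they are linearly dependent over the \emph{real} numbers.

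We work near a point where $|\zeta|^2$ attains its maximum on $\Sigma$. Let $\varrho$ be a defining function of $\Sigma$ in $\mathcal S$. At that point $d|\zeta|^2=\mu\,d\varrho$ for some $\mu$, and the Hessian of $|\zeta|^2-\mu\varrho$ is non--positive on $T\Sigma$. Take its trace over the complex line. The contribution of $|\zeta|^2$ is strictly positive, so the Levi form of $\Sigma$ is non--zero. In other words, if $e,e'$ are vector fields spanning the complex line, then $e$, $e'$ and $[e,e']$ span $T\Sigma$ in a neighborhood.

If $[u_2]$ vanishes on this neighborhood, take $v=u_2$. Otherwise, on a smaller connected open set, $[u_1]=\psi\,[u_2]$ with $\psi$ real. Being a ratio of holomorphic functions, $\psi$ obeys the Cauchy--Riemann equation along the complex line. Being real, it is then annihilated by $e$ and $e'$, hence by $[e,e']$, and so it is constant. Take $v=u_1-\psi u_2$. In both cases $v$ is tangent to $\Sigma$ on an open set, and by analyticity it is tangent everywhere.

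\subsection{The equations of motion}\label{eom}

Conversely, a holomorphic giant invariant under such a $v$ obeys (a), (b) and (c), and so has $\Delta=0$. We must still check that it is a solution. This is not automatic, because the deformed action has terms linear in $F$.

Holomorphic giants solve the undeformed equations \cite{Mik,KL16}. This also follows from Section 4. At $\gamma=0$ there is no term linear in $F$. For a brane with $F=0$ moving rigidly along $K$ one has $\mathcal L_{DBI}=K^MP_M$, and the Wess--Zumino Lagrangian has the same variation as $-\tau_3\int_\Sigma\lambda_K$. The reduced Lagrangian is thus $-\Delta$ up to a constant, and a holomorphic giant maximizes it. The Euler--Lagrange expressions are $K$--invariant, so they vanish.

Now turn on the deformation and vary $X$ at $F=0$. The Wess--Zumino term is the undeformed one, and
\begin{equation}
\det M=\det(g_0|_W)+\operatorname{Gram}(\partial_0X,\dots,\partial_3X,u_1,u_2).
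\end{equation}
The last term is quadratic in $\partial_0X\wedge\dots\wedge\partial_3X\wedge u_1\wedge u_2$, which vanishes on our brane. It does not contribute to the first variation. Hence the equations for $X$ are satisfied, and the charges (\ref{Q}) take their undeformed values.

To vary $F$ at fixed $X$, choose the pair $(u_1,u_2)=(v,u)$, and regard $v$ also as a vector field on $W$. The vector $\partial_{s_1}-v$ lies in the kernel of $x$, and its contraction with $\hF$ is $ds_2-\iota_vF$. Complete it to a basis of $V$ with $\partial_{s_2}$ and the vectors $\partial_\alpha+(\iota_vF)_\alpha\partial_{s_2}$. Expanding $\det M$ along its row and column gives the exact formula
\begin{equation}
\det M=\det\big(g_0(D_\alpha X,D_\beta X)+F_{\alpha\beta}\big),\qquad D_\alpha X=\partial_\alpha X+(\iota_vF)_\alpha\,u .
\end{equation}
In the Wess--Zumino term we use a local $T^3$--invariant potential $c_4$. The five--form $\iota_uc_4\wedge F$ vanishes on $W$, and contracting it with $v$ gives $\iota_\beta c_4\wedge F=\iota_vF\wedge\iota_uc_4$. This again amounts to replacing $\partial_\alpha X$ by $D_\alpha X$. So the part of the action linear in $F=dA$ is
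\begin{equation}\label{linear}
\int_Wd^4\xi\;j^\alpha\,(\iota_vF)_\alpha=\int_Wd^4\xi\;j^\alpha\big[(\mathrm{Lie}_vA)_\alpha-\partial_\alpha(\iota_vA)\big],
\end{equation}
where $j^\alpha$ is the Noether current density of $u$ in the undeformed theory. It is conserved and $v$--invariant, so (\ref{linear}) vanishes on integrating by parts. This completes the classification.

\medskip\noindent
\emph{Let $\gamma\neq0$. A connected, embedded, real--analytic D3--brane with $F=0$ is a solution with $E=J_1+J_2+J_3+S_1+S_2$ if and only if it is a holomorphic giant invariant under $\sum_iv_i\partial_{\varphi_i}$ for some constant $v\neq0$ with}
\begin{equation}\label{crit}
v_1\gamma_1+v_2\gamma_2+v_3\gamma_3=0 .
\end{equation}
\emph{Its energy and angular momenta are then independent of the deformation.}

\subsection{Summary of the solutions and role of the deformation}\label{examples}

The criterion (\ref{crit}) depends only on the direction of $\gamma$. We spell it out for branes in $\tilde S^5$, writing $z^n=z_1^{n_1}z_2^{n_2}z_3^{n_3}$ for a primitive integer vector $n$.

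\begin{itemize}
\item A holomorphic giant $z^n=c$ is invariant under the two--torus $v\cdot n=0$, which always contains a solution of (\ref{crit}). It therefore survives for every $\gamma$. Take all $n_i>0$ and $0<|c|<\max_{S^5}|z^n|$. Then $|z^n|=|c|$ is a closed convex curve in the triangle of the $\rho_i^2$. It avoids the point $\rho_i^2\propto n_i$, the only one where $\eta$ vanishes on the two--torus. We obtain smooth giants of topology $T^3$ which are absolute minima even without supersymmetry.

\item If the $\gamma_i$ are linearly independent over $\mathbb Q$, no solution of (\ref{crit}) generates a circle. Then $\Sigma$ is invariant under a two--torus $v\cdot n=0$. Where $z_1z_2z_3\neq0$, the complex span of this torus is $T\Sigma+iT\Sigma$, so $z^n$ is locally constant. By analyticity, the only minima of our class are the components of $z^n=c$ and the spheres $z_i=0$.

\item If the $\gamma_i$ obey an integer relation, infinite--dimensional families survive. For $\gamma_1=\gamma_2$, which includes the Lunin--Maldacena background, these include all holomorphic giants $f(z_1z_2,z_3)=0$.
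\end{itemize}

We can test this against the linear spectrum. In \cite{P2} the mode $\delta z_1\propto z_2^{m_2}z_3^{m_3}$ of the giant $z_1=c$ has squared frequency
\begin{equation}
(m_2+m_3)^2+|c|^2(\hg_2m_3-\hg_3m_2)^2 .
\end{equation}
For $c\neq0$ the surface $z_1=c+\epsilon z_2^{m_2}z_3^{m_3}$ is invariant only under $v\propto(0,m_3,-m_2)$, while for $c=0$ it is invariant under a two--torus. So it passes (\ref{crit}) exactly when the frequency is not shifted, and each such mode extends to an exact solution. The criterion also sees obstructions that are invisible at linear order. Both modes in $z_1=\epsilon(z_2+z_3)$ are unshifted, yet with $F=0$ this giant saturates the bound only if $\gamma_1+\gamma_2+\gamma_3=0$. Holomorphy alone is thus not sufficient, even in the supersymmetric case.

\section{Rational deformations and the dual gauge theory}

\subsection{Five--brane giants}

When $\gamma$ is rational, the holomorphic giants excluded by (\ref{crit}) reappear as D5--branes, by the mechanism used for dual giants in \cite{IN,BFMMPZ}. Let $\gamma$ be $m/q$ times a primitive integer vector, with $m,q$ positive integers. The vectors $u_1,u_2$ then generate a two--torus. In the coordinates $\tilde s_1,\tilde s_2$ of their flows, an $m$--fold cover $\tilde T^2$ of it has area $4\pi^2q/R^2$. Given a D3--brane $(X,F)$ of the undeformed theory, define on $W\times\tilde T^2$
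\begin{equation}\label{D5}
\tilde X=\exp(\tilde s_1u_1+\tilde s_2u_2)\,X,\qquad\tilde F=F-d\tilde s_1\wedge d\tilde s_2 .
\end{equation}
We orient $\tilde T^2$ by $-d\tilde s_1\wedge d\tilde s_2$, so that it carries $q$ units of flux. The map $\tilde X$ need not be an immersion.

The two vectors $\partial_{s_1}-\partial_{\tilde s_1}$ and $\partial_{s_2}-\partial_{\tilde s_2}$ lie in the kernel of $x$. They are $\hF$--orthogonal to each other and to $TW$, and they pair with $\partial_{s_1},\partial_{s_2}$ with unit determinant. Hence $\det M=\det(g_0|_W+F)$. In the Wess--Zumino term the two contributions containing $\iota_\beta c_4\wedge F$ cancel, leaving $-c_4\wedge d\tilde s_1\wedge d\tilde s_2$. Since $\tau_5/\tau_3=R^2/4\pi^2$, the action and the charges of (\ref{D5}) are $q$ times those of the undeformed D3--brane.

To check the equations of motion it is enough to use variations that respect the $\tilde T^2$ symmetry. These stay within (\ref{D5}), because the components of the gauge field along $\tilde T^2$ can be absorbed in a $\xi$--dependent shift of $\tilde s_1,\tilde s_2$. So at rational $\gamma$ every holomorphic giant gives a D5--brane solution with $\Delta=0$. In particular, the D5--brane dual giants of \cite{IN} with $E=J_1+J_2+J_3$ are absolute minima too.

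\subsection{Comments on the dual gauge theory picture}

It may seem odd that the toroidal giants exist for all $n$, since the $\beta$--deformation removes most chiral operators. We offer a semi--classical explanation, which is not part of the results proved above.

The torus $z^n=c$ bounds the four--manifold $\{z^n/c\in[1,\infty)\}$ in $S^5$. If $k\cdot n=0$, then $k$ is tangent to both, and the two terms of (\ref{Q}) vanish, the second by Stokes' theorem. Thus $J=(J_1,J_2,J_3)$ is parallel to $n$, and $v\cdot J=0$. Although $F=0$, the momentum conjugate to the gauge field is not zero. By (\ref{linear}) it equals $-j^0v$, where we take $c_4$ regular on the four--manifold. It represents dissolved fundamental strings. Restoring the factor $2\pi/R^2$ in $F$ and using $v\times u=-\hg$, their winding numbers around the $\varphi_i$ are
\begin{equation}
-\frac{(u\cdot J)\,v}{R^2}=-\gamma\times J .
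\end{equation}
In the quantum theory these should be integers. For equal $\gamma_i$ this requires $J_1=J_2=J_3$ when the deformation is irrational, and $J_1\equiv J_2\equiv J_3$ modulo $q$ when it is $m/q$ in lowest terms. These are the known selection rules for single--trace chiral operators with three non--zero charges \cite{BJL,LM}.

\section{Conclusions}

We have shown that the three--parameter deformation of $AdS_5\times S^5$ preserves the sixteen BPS bounds for classical D--brane probes. The reason is that the forms $\eta$ and $\omega$ are neutral under the torus used in the deformation, although the Killing spinors are not. The linear stability found in \cite{P1,P2} is thereby strengthened to absolute minimality, and the two spherical branes are the only D3--branes with $E=J_1$. With several charges and no flux, the real--analytic D3--branes that saturate the bound are selected among the holomorphic giants by the single condition (\ref{crit}).

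These statements concern the abelian action (\ref{action}) in the probe approximation, and stability is meant in the sense of minimal energy. They say nothing about quantum corrections, or about the closed string tachyons and running double--trace couplings of the non--supersymmetric theory \cite{STV,FSW}. We have also not classified the minima with several charges and $F\neq0$. They are governed by (\ref{eq1}), (\ref{eq2}) and the Gauss law, and it would be interesting to know which of the giants excluded by (\ref{crit}) can be recovered in this way at irrational $\gamma$.

\begin{thebibliography}{99}
\bibitem{Mal} J.~M.~Maldacena, arXiv:hep-th/9711200.
\bibitem{LS} R.~G.~Leigh and M.~J.~Strassler, arXiv:hep-th/9503121.
\bibitem{LM} O.~Lunin and J.~Maldacena, arXiv:hep-th/0502086.
\bibitem{F} S.~Frolov, arXiv:hep-th/0503201.
\bibitem{FRT} S.~A.~Frolov, R.~Roiban and A.~A.~Tseytlin, arXiv:hep-th/0507021.
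\bibitem{MST} J.~McGreevy, L.~Susskind and N.~Toumbas, arXiv:hep-th/0003075.
\bibitem{GMT} M.~T.~Grisaru, R.~C.~Myers and O.~Tafjord, arXiv:hep-th/0008015.
\bibitem{HHI} A.~Hashimoto, S.~Hirano and N.~Itzhaki, arXiv:hep-th/0008016.
\bibitem{Mik} A.~Mikhailov, ``Giant gravitons from holomorphic surfaces,'' arXiv:hep-th/0010206.
\bibitem{KL16} S.~Kim and K.~Lee, ``1/16--BPS black holes and giant gravitons in the $AdS_5\times S^5$ space,'' arXiv:hep-th/0607085.
\bibitem{KL8} S.~Kim and K.~Lee, arXiv:hep-th/0502007.
\bibitem{AS} S.~K.~Ashok and N.~V.~Suryanarayana, arXiv:1004.0098.
\bibitem{KISS} R.~de~Mello~Koch, N.~Ives, J.~Smolic and M.~Smolic, arXiv:hep-th/0509007.
\bibitem{HM} A.~Hamilton and J.~Murugan, arXiv:hep-th/0609135.
\bibitem{ASZ} S.~D.~Avramis, K.~Sfetsos and D.~Zoakos, arXiv:0704.2067.
\bibitem{P1} M.~Pirrone, ``Giants on deformed backgrounds,'' arXiv:hep-th/0609173.
\bibitem{IN} E.~Imeroni and A.~Naqvi, ``Giants and loops in $\beta$--deformed theories,'' arXiv:hep-th/0612032.
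\bibitem{P2} M.~Pirrone, ``Giants on deformed backgrounds part II: The gauge field fluctuations,'' arXiv:0801.2540.
\bibitem{BFMMPZ} A.~Butti, D.~Forcella, L.~Martucci, R.~Minasian, M.~Petrini and A.~Zaffaroni, ``On the geometry and the moduli space of $\beta$--deformed quiver gauge theories,'' arXiv:0712.1215.
\bibitem{GPT} J.~Gutowski, G.~Papadopoulos and P.~K.~Townsend, arXiv:hep-th/9905156.
\bibitem{Koe} P.~Koerber, arXiv:hep-th/0506154.
\bibitem{MS} L.~Martucci and P.~Smyth, arXiv:hep-th/0507099.
\bibitem{HS} E.~J.~Hackett--Jones and D.~J.~Smith, ``Type IIB Killing spinors and calibrations,'' arXiv:hep-th/0405098.
\bibitem{Mar} L.~Martucci, ``Electrified branes,'' arXiv:1110.0627.
\bibitem{LMMT} D.~L\"ust, F.~Marchesano, L.~Martucci and D.~Tsimpis, arXiv:0807.4540.
\bibitem{MT} V.~Menet and A.~Tomasiello, ``Stability of non--supersymmetric vacua from calibrations,'' arXiv:2507.02787.
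\bibitem{Im} E.~Imeroni, arXiv:0808.1271.
\bibitem{MMMS} M.~Mari\~no, R.~Minasian, G.~Moore and A.~Strominger, arXiv:hep-th/9911206.
\bibitem{BER} M.~S.~Baouendi, P.~Ebenfelt and L.~P.~Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press (1999), Chapter I.
\bibitem{BJL} D.~Berenstein, V.~Jejjala and R.~G.~Leigh, arXiv:hep-th/0005087.
\bibitem{STV} M.~Spradlin, T.~Takayanagi and A.~Volovich, arXiv:hep-th/0509036.
\bibitem{FSW} J.~Fokken, C.~Sieg and M.~Wilhelm, arXiv:1308.4420.
\end{thebibliography}

\end{document}
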